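\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Tree}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\du}{d_{\rm uniq}}
\newcommand{\Du}{D_{\rm uniq}}
\newcommand{\dpu}{d_{\rm pure}}
\newcommand{\Dp}{D_{\rm pure}}
\newcommand{\dcon}{d_{\rm con}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Gibbs uniqueness threshold of random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random $k$-SAT formula in which a variable lies in $d$ clauses on average looks locally like a Galton--Watson tree. The model has \emph{Gibbs uniqueness} if no assignment of the distant variables of this tree has a lasting effect on the root. Montanari and Shah showed that uniqueness first fails at $d=(2+o(1))\log k$. The best previous upper and lower bounds, the first of which is the pure literal threshold, differ by about $4\log\log k$.

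We show that for every $k\ge7$ the model has a single phase transition, and that this transition is first-order. For large $k$ we locate it at
$d=2\log k+2\log\log k+2(1-\kappa)+o(1)$,
where $\kappa\in(0.316,0.337)$ is defined by an explicit series over rooted trees. We also show that the threshold is at least $2$, and strictly below the pure literal threshold, for every $k\ge3$.
\end{abstract}

\maketitle

\noindent{\bf Keywords}. Random $k$-SAT, Gibbs uniqueness, Galton--Watson tree, phase transition, pure literal rule

\medskip
\noindent{\bf AMS Classification}. Primary: 60K35, 82B26; secondary: 68Q87, 60J80.

\section{Introduction}

\subsection{The Random $k$-SAT Model}

A $k$-SAT formula is a conjunction of clauses, each of which is a disjunction of $k$ Boolean variables or their negations. The uniform measure on its satisfying assignments is a spin system with hard constraints. In the random model the clauses are chosen independently and uniformly, and there are $d/k$ clauses per variable.

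As the number of variables grows, the neighborhood of a typical variable converges to the following random tree $\Tree$. The root $r$ is a variable. Each variable has a Poisson$(d)$ number of children, which are clauses, and each clause has $k-1$ children, which are variables. Every edge carries an independent uniform sign, which tells whether the variable is negated in the clause. We write $\Tree_n$ for the formula formed by the variables of generations $0,\dots,n$ and the clauses between them, and $\partial\Tree_n$ for the variables of generation $n$.

\subsection{Gibbs Uniqueness and Phase Transitions}

A \emph{boundary condition} is an assignment $\tau$ of $\partial\Tree_n$ that extends to a satisfying assignment of $\Tree_n$. Let $\mu_n^\tau$ be the uniform measure on these extensions, and put
\[
\delta_n(d)=\E\Big[\max_\tau\mu_n^\tau(r\text{ is true})-\min_\tau\mu_n^\tau(r\text{ is true})\Big],
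\qquad \delta(d)=\lim_{n\to\infty}\delta_n(d).
\]
The limit exists by monotonicity. There is \emph{uniqueness} at $d$ if $\delta(d)=0$, and the \emph{Gibbs uniqueness threshold} is
\[
\du(k)=\inf\{d>0:\delta(d)>0\}.
\]
The definition does not guarantee that uniqueness fails at every $d>\du(k)$. Indeed, a new clause gives the boundary a new route to the root, but it also changes the influence carried by the old routes. If uniqueness does fail at every such $d$, we say that there is a \emph{single phase transition}. As in \cite{GMRT}, the transition is called \emph{first-order} if $\delta$ is discontinuous there.

The threshold was introduced by Montanari and Shah \cite{MS} in connection with approximate counting. They proved that $\du(k)=(2+o(1))\log k$. For $k=2$, Achlioptas et al.\ \cite{ACH} proved uniqueness for all $d<2$, which is the whole satisfiable phase. For $k\ge3$, Chatterjee et al.\ \cite{CCG} showed that the replica symmetric formula of Monasson and Zecchina \cite{MZ} gives the exponential growth rate of the number of solutions for all $d<\du(k)$. They pointed out that $\du(k)$ is not known for any $k\ge3$.

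To our knowledge, the best bounds so far are those in \cite{CCG}, namely $\dcon(k)\le\du(k)\le\dpu(k)$. Here $\dcon(k)$ is the smallest positive root of
\[
\frac{d(k-1)}2\Big(1-\frac{e^{-d/2}}2\Big)^{k-2}=1,
\]
and
\begin{equation}\label{pure}
\dpu(k)=\min_{0<x<1}\frac{2\log(1/x)}{(1-x)^{k-1}}
\end{equation}
is the threshold of the pure literal rule \cite{BFU,Mol}. Above $\dpu(k)$, a distant boundary condition can determine the root completely with probability bounded away from zero. For large $k$,
\begin{align*}
\dcon(k)&=2\log k-2\log\log k-2\log2+o(1),\\
\dpu(k)&=2\log k+2\log\log k+2+o(1).
\end{align*}

Uniqueness concerns the worst boundary condition, and it is much more demanding than decay of correlations under typical ones. In particular, counting and sampling algorithms are known at far larger densities; see \cite{CLW,HLY}. The threshold for typical boundary conditions is the reconstruction threshold. For colorings it lies strictly below the point at which the boundary starts to determine the root \cite{SZ}, and Budzynski and Semerjian \cite{BS} predicted the size of the gap from a limiting recursion. We find a gap of the same kind for worst-case boundary conditions, governed by a different recursion.

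\subsection{Main Results and Outline}

For a finite unlabeled rooted tree $T$, let $|T|$ be its number of vertices and $\Aut T$ its automorphism group. Let $N(T)$ be its number of antichains, including the empty one. Equivalently,
\begin{equation}\label{N}
N(T)=1+\prod_iN(T_i),
\end{equation}
where the $T_i$ are the subtrees rooted at the children of the root. Define $\kappa$ to be the smallest positive solution of
\begin{equation}\label{kappa}
\kappa=\sum_T\frac{e^{(\kappa-1)|T|}}{|\Aut T|\,N(T)\,(N(T)-1)}.
\end{equation}
We show in Lemma \ref{lem-kappa} that $\kappa$ exists and lies in $(0.316,0.337)$. Our results are as follows.

\begin{enumerate}
\item For every $k\ge7$ there is a single phase transition, and it is first-order. Uniqueness holds if and only if $d<\du(k)$ (see Theorem \ref{thm-first}).
\item As $k\to\infty$,
\[
\du(k)=2\log k+2\log\log k+2(1-\kappa)+O\Big(\frac{\log\log k}{\log k}\Big),
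\]
and $\dpu(k)-\du(k)=2\kappa+O(1/\log k)$. At the threshold, $\delta$ jumps from $0$ to $1-O(1/(k\log k))$ (see Theorem \ref{thm-large}).
\item For every $k\ge3$ we have $2\le\du(k)<\dpu(k)$. For small $k$ we obtain the following bounds (see Theorem \ref{thm-maps} and the computation after its proof).
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$k$ & $\dcon$ & new lower bound & new upper bound & $\dpu$\\ \hline
$3$ & $1.343$ & $2$ & $4.33$ & $4.911$\\ \hline
$4$ & $1.245$ & $2.6$ & $5.38$ & $6.178$\\ \hline
$5$ & $1.263$ & $3.8$ & $6.64$ & $7.018$\\ \hline
\end{tabular}
\end{center}
\medskip

Our strategy is the one that Galvin, Martinelli, Ramanan and Tetali \cite{GMRT} used for the multi-state hard core model. They reduce to extremal boundary conditions and trap the resulting recursion between one-dimensional maps that have a common scaling limit. They then show that a weak boundary effect must vanish altogether, which makes the transition first-order when the capacity is even.

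Our recursion acts on probability laws, and two further observations are needed. First, the recursion is concave in each of its inputs when written in terms of odds. This lets us compare different values of $d$. Second, its scaling limit is the map $t\mapsto ae^t$ up to an additive correction, and the correction can be computed from a part of the recursion that is strictly contracting.

In Section \ref{sec-rec} we derive the recursion. In Section \ref{sec-fixed} we study it for fixed $k$ and prove (1) and (3). Section \ref{sec-large} treats large $k$ and proves (2). We do not obtain a closed form for $\du(k)$ at a fixed $k$, and for $3\le k\le6$ we leave open both the existence of a single transition and its order.

\section{Boundary Conditions and Recursions}\label{sec-rec}

Throughout the paper $k\ge3$, and we write
\[
K=k-1,\qquad D=d/2,\qquad \varphi(u)=\frac u{1+u}.
\]
We also put $\Du=\du/2$ and $\Dp=\dpu/2$, and we speak of uniqueness at $D$ rather than at $d$.

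\subsection{Extremal Boundary Conditions}

The construction in this subsection is known \cite{MS,ACH,CCG}. We include it to fix the notation.

Say that a variable $x\ne r$ is \emph{false} if its value does not satisfy its parent clause. For the root, the word has its usual meaning. Let $\cA_x$ be the set of child clauses of $x$ that are satisfied by $x$ when $x$ is false, and let $\cB_x$ be the set of its other child clauses. The sizes of $\cA_x$ and $\cB_x$ are independent Poisson$(D)$ variables.

Given a boundary condition $\tau$, consider the satisfying assignments of the formula below $x$ that agree with $\tau$. Let $\eta_x$ be the proportion of them in which $x$ is false. If $x$ is false then each clause of $\cB_x$ must be satisfied by one of its children, and otherwise each clause of $\cA_x$ must be. Hence
\begin{equation}\label{bp}
\eta_x=\frac{B_x}{A_x+B_x},\qquad
A_x=\prod_{c\in\cA_x}(1-\pi_c),\qquad B_x=\prod_{c\in\cB_x}(1-\pi_c),
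\end{equation}
where $\pi_c$ is the product of $\eta_y$ over the children $y$ of $c$. An assignment of $\partial\Tree_n$ is a boundary condition exactly when all the denominators in \eqref{bp} are positive.

Now set $\eta_x^+=1$ and $\eta_x^-=0$ on $\partial\Tree_n$, and define recursively
\begin{equation}\label{bppm}
\eta_x^+=\frac{B_x^-}{A_x^++B_x^-},\qquad \eta_x^-=\frac{B_x^+}{A_x^-+B_x^+},
\end{equation}
where $A_x^\pm$ and $B_x^\pm$ are formed as in \eqref{bp} from the values $\eta_y^\pm$. By induction $\eta_x^+>0$ and $\eta_x^-<1$, so that $A_x^-,B_x^->0$ and \eqref{bppm} makes sense. Let $\eta_n^\pm$ be the values obtained at the root.

\begin{lemma}\label{lem-ext}
The maximum and the minimum of $\eta_r$ over all boundary conditions on $\partial\Tree_n$ are $\eta_n^+$ and $\eta_n^-$. The first is non-increasing in $n$ and the second is non-decreasing. Moreover $\eta_n^-$ has the same law as $1-\eta_n^+$.
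\end{lemma}

\begin{proof}
The quantity $\eta_x$ increases with the values $\eta_y$ below $\cA_x$ and decreases with those below $\cB_x$. So $\eta_x^-\le\eta_x\le\eta_x^+$ by induction. The subtrees below different variables $y$ are disjoint, so their boundary conditions can be chosen independently. Since the denominators in \eqref{bppm} are positive, both bounds are attained. Monotonicity in $n$ follows in the same way, as $[0,1]$ is the widest possible starting interval. Finally, exchanging $\cA_r$ and $\cB_r$ preserves the law of the tree and turns $1-\eta_n^-$ into $\eta_n^+$.
\end{proof}

\subsection{Recursions}

Put
\[
U_n=\frac{1-\eta_n^+}{\eta_n^+},\qquad p_n=\E\varphi(U_n)=\E\eta_n^-.
\]
By Lemma \ref{lem-ext}, $p_n$ increases to a limit $p=p(D)\le1/2$, and
\[
\delta(d)=1-2p.
\]
Thus uniqueness means that $p=1/2$.

Given a law on $[0,\infty)$, let $U_{ij}$ and $U'_{ij}$ be independent samples from it, and let $P,P'$ be independent Poisson$(D)$ variables. Put
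\begin{equation}\label{AB}
A=\prod_{i=1}^{P}\Big(1-\prod_{j=1}^K\big(1-\varphi(U_{ij})\big)\Big),\qquad
B=\prod_{i=1}^{P'}\Big(1-\prod_{j=1}^K\varphi(U'_{ij})\Big),
\end{equation}
and let $\cR_D$ be the map that sends the given law to the law of $A/B$. We identify random variables with their laws when applying this map. By \eqref{bppm} and Lemma \ref{lem-ext},
\[
U_0=0,\qquad U_{n+1}=\cR_DU_n .
\]
When the input is $U_n$, the formula for the mean of a Poisson product gives
\begin{equation}\label{means}
\E A=e^{-D(1-p_n)^K},\qquad \E B=e^{-Dp_n^K},\qquad \E B^{-1}=e^{D\theta_n}.
\end{equation}
Here $\theta_n=\E[\pi/(1-\pi)]$, where $\pi$ is a product of $K$ independent copies of $\varphi(U_n)$. Since $\sum_{j\ge1}\varphi(u)^j=u$,
\begin{equation}\label{theta}
\theta_n=\sum_{j\ge1}\big(\E\varphi(U_n)^j\big)^K\le p_n^{K-1}\,\E U_n .
\end{equation}

Let $\cC$ be the class of concave non-decreasing functions $f$ on $[0,\infty)$ with $f(0)=0$. For finite measures on $[0,\infty)$, write $\mu\preceq\mu'$ if $\mu(f)\le\mu'(f)$ for all $f\in\cC$, where $\mu(f)=\int f\,d\mu$. For probability measures this is the usual increasing concave order.

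\begin{lemma}\label{lem-concave}
Each factor of $A$ and each factor of $1/B$ in \eqref{AB} is concave and non-decreasing in each of its arguments. Consequently $\cR_D$ preserves the order $\preceq$.
\end{lemma}

\begin{proof}
As functions of a single argument $u$, these factors have the forms
\[
1-\frac c{1+u}\qquad\text{and}\qquad \frac1{1-c\varphi(u)}=\frac{1+u}{1+(1-c)u},
\]
with $0\le c\le1$. Both are concave and non-decreasing. So for $f\in\cC$ the function $f(A/B)$ is concave and non-decreasing in each input. Condition on $P$ and $P'$, and replace the inputs one at a time.
\end{proof}

\section{Analysis of the Recursion for Fixed $k$}\label{sec-fixed}

\subsection{Two One-Dimensional Maps}

For $0\le s\le1/2$ and $0<x<1$, define
\begin{gather*}
\Phi(s)=\frac{e^{-D(1-s)^K}}{1+e^{-Ds^K}},\qquad
q(s)=\sum_{i=0}^{K-1}s^i(1-s)^{K-1-i},\\
\psi(x)=\frac1{(1+x)^K}-\frac{\varphi(x)^K}{1-\varphi(x)^K}.
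\end{gather*}
Since $1/\Phi(s)=e^{D(1-s)^K}+e^{D((1-s)^K-s^K)}$, the function $\Phi$ maps $[0,1/2]$ into itself, increases with $s$ and decreases with $D$. The number $q(s)$ is the average of the convex function $Kz^{K-1}$ over $z\in[s,1-s]$. Hence $q$ is non-increasing, and $q\le q(0)=1$.

\begin{theorem}\label{thm-maps}
Let $k\ge3$.
\begin{enumerate}
\item If $D<\Dp$ and $D\,q(\Phi^n(0))<1$ for some iterate $\Phi^n$, then there is uniqueness at $D$ and at all smaller values. In particular $\du(k)\ge2$.
\item If $D\psi(x)\ge\log(1/x)$ for some $x\in(0,1)$, then $p\le\varphi(x)<1/2$. In particular $\du(k)<\dpu(k)$, and $p\le1/3$ for all $D\ge\Dp$.
\end{enumerate}
\end{theorem}

The case $n=1$ of the first assertion already contains the bound $\dcon$, because $\Phi(0)=e^{-D}/2$ and $q(s)\le K(1-s)^{K-1}$. The proof rests on the following lemma, which says that the boundary effect cannot be both positive and weak. The expansion of a logarithm into moments used in it is familiar from the interpolation method \cite{PT}.

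\begin{lemma}\label{lem-gap}
If $D<\Dp$ and $p<1/2$, then $Dq(p)\ge1$.
\end{lemma}

\begin{proof}
Let $\eta^\pm=\lim_n\eta_n^\pm$. By \eqref{bppm}, the probabilities $z_n=\bbP(\eta_n^+=1)$ satisfy $z_{n+1}=1-\exp(-Dz_n^K)$. If their limit $z$ were positive, then $x=1-z$ would satisfy $\log(1/x)=D(1-x)^K$, contrary to \eqref{pure}. Since $\eta_n^+$ is non-increasing, $\eta^-\le\eta^+<1$ almost surely. By symmetry both limits lie in $(0,1)$. Therefore $U=(1-\eta^+)/\eta^+$ lies in $(0,\infty)$, and by continuity it has the law of $A/B$, where $A$ and $B$ are formed from $U$ as in \eqref{AB}.

We first check that $L=-\log(1-\eta^+)=\log(1+1/U)$ is integrable. We have $\log(1+B/A)\le\log2-\log A$. Since $K\ge2$, it follows that $L$ is stochastically dominated by
\[
\log2+\sum_{i=1}^P\min(L_{i1},L_{i2}),
\]
where the $L_{ij}$ are independent copies of $L$. Choose $s_0$ with $D\,\bbP(L>s_0)\le1/2$. Then, for every $M>0$,
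\[
\E\min(L,M)\le\log2+D\int_0^M\bbP(L>s)^2ds\le\log2+Ds_0+\tfrac12\E\min(L,M).
\]
So $\E L<\infty$. The variable $-\log\eta^+$ has the law of $-\log(1-\eta^-)\le L$, so it is integrable too.

Put $m_j^\pm=\E(\eta^\pm)^j$, and recall that $\varphi(U)=1-\eta^+$ has the law of $\eta^-$. We compute $\E\log(1/U)$ in two ways, once as $\E[\log\eta^+-\log(1-\eta^+)]$ and once as $\E[\log B-\log A]$. Expanding the logarithms gives an identity between convergent series,
\begin{equation}\label{identity}
\sum_{j\ge1}\frac{m_j^+-m_j^-}{j}=D\sum_{j\ge1}\frac{(m_j^+)^K-(m_j^-)^K}{j}.
\end{equation}
Now $m_j^-\le m_j^+\le1-p$ and $m_j^-\le p$. Hence
\[
0\le(m_j^+)^K-(m_j^-)^K\le q(p)\,(m_j^+-m_j^-).
\]
The left side of \eqref{identity} is at least $1-2p>0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-maps}(1)]
Apply Jensen's inequality in $B$, and then use $A\le1$ and \eqref{means}. This gives
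\begin{equation}\label{lower}
p_{n+1}=\E\frac A{A+B}\ge\E\frac A{A+\E B}\ge\frac{\E A}{1+\E B}=\Phi(p_n).
\end{equation}
So $p\ge\Phi^n(0)$ and $Dq(p)<1$, and Lemma \ref{lem-gap} gives $p=1/2$. The hypothesis persists when $D$ decreases. It holds for every $D<1$, because $q\le1$ and $\Dp\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-maps}(2)]
Suppose that $\E U_n\le x$, as is the case for $n=0$. By Jensen's inequality, $p_n\le\varphi(x)$. By Lemma \ref{lem-concave} and Jensen's inequality in each argument, $\theta_n\le\varphi(x)^K/(1-\varphi(x)^K)$. So \eqref{means} gives
\[
\E U_{n+1}=e^{D(\theta_n-(1-p_n)^K)}\le e^{-D\psi(x)}\le x.
\]
By induction, $p\le\varphi(x)$.

The minimum in \eqref{pure} is attained at $x=e^{-\zeta}$, where $\zeta>0$ solves
\begin{equation}\label{zeta}
e^\zeta=1+K\zeta .
\end{equation}
As $K\ge2$, we have $\zeta>1$ and $x<1/e$. For this $x$,
\[
(1+x)^K\psi(x)=1-\frac{x^K}{1-\varphi(x)^K}\ge1-\frac43x^2>(1-x^2)^2\ge(1-x^2)^K,
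\]
that is, $\psi(x)>(1-x)^K$. The hypothesis therefore holds for all $D$ above some value that is strictly smaller than $\Dp$, and it gives $p\le\varphi(1/e)<1/3$.
\end{proof}

The upper bounds in the table come from the choices $x=0.45$, $0.45$ and $0.15$ for $k=3$, $4$ and $5$. For the lower bound at $k=4$, take $D=1.3$. Then $\Phi^{20}(0)>0.37$ and $Dq(0.37)<0.997$. For $k=5$, take $D=1.9$. Then $\Phi^{20}(0)>0.39$ and $Dq(0.39)<0.996$.

\subsection{A Single First-Order Phase Transition for $k\ge7$}

Let $p_*$ be the unique root in $(0,1)$ of
\[
p_*^{K-1}=(1-p_*)^K .
\]
Note that $1/3<p_*<1/2$.

\begin{theorem}\label{thm-first}
Let $k\ge7$. Then $\delta(d)=0$ for $d<\du(k)$. On $[\du(k),\infty)$ the function $\delta$ is non-decreasing and at least $1-2p_*>0$. In particular, uniqueness holds if and only if $p_n>p_*$ for some $n$.
\end{theorem}

The main step is to show that, once the boundary effect is strong enough, additional clauses can only strengthen it. This step is valid for all $k\ge3$.

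\begin{lemma}\label{lem-mono}
Suppose that $p_n(D)\le p_*$. Then $\theta_j\le p_j^{K-1}$ for all $j\le n$, and $p_n(D')\le p_n(D)$ for all $D'>D$.
\end{lemma}

\begin{proof}
For $j\le n$ we have $p_j\le p_*$. If $\E U_j\le1$, then \eqref{theta} gives
\begin{equation}\label{drift}
\theta_j\le p_j^{K-1}\le(1-p_j)^K,
\end{equation}
and then $\E U_{j+1}\le1$ by \eqref{means}. Since $U_0=0$, \eqref{drift} holds for all $j\le n$.

Split each Poisson$(D')$ variable in \eqref{AB} into independent parts of means $D$ and $D'-D$. This shows that $\cR_{D'}U_j$ is the law of $U_{j+1}\xi$, where $\xi\ge0$ is independent of $U_{j+1}$ and
\[
\E\xi=\exp\big((D'-D)(\theta_j-(1-p_j)^K)\big)\le1 .
\]
By Jensen's inequality, $\cR_{D'}U_j\preceq U_{j+1}$. Let $U_j'$ denote the iterates at $D'$. If $U_j'\preceq U_j$, then Lemma \ref{lem-concave} gives
\[
U'_{j+1}=\cR_{D'}U'_j\preceq\cR_{D'}U_j\preceq U_{j+1}.
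\]
Thus $U_n'\preceq U_n$, and it remains to note that $\varphi\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-first}]
Let $S=\{D>0:p(D)\le p_*\}$. Each $p_n$ is continuous in $D$, because the law of $\Tree_n$ is continuous in total variation. Since $p=\sup_np_n$, the set $S$ is closed in $(0,\infty)$. By Theorem \ref{thm-maps}, it contains $[\Dp,\infty)$ and is disjoint from $(0,1)$. By Lemma \ref{lem-mono}, it is therefore a closed half-line on which $p$ is non-increasing. It remains to prove uniqueness for $D\notin S$.

For such $D$, taking $x=1/(2K)$ in \eqref{pure} gives $D<\Dp\le2\log(2K)$. Since $p_*<p\le1/2$, the ratio $\rho=(1-p)/p$ satisfies $1\le\rho^{K-1}<1/(1-p)\le2$. Pairing the terms $i$ and $K-1-i$, we get
\[
q(p)=\big(p(1-p)\big)^{\frac{K-1}2}\sum_{i=0}^{K-1}\rho^{\,i-\frac{K-1}2}
\le2^{1-K}K\,\frac{2^{1/2}+2^{-1/2}}2 .
\]
Hence $Dq(p)\le3\sqrt2\,K2^{-K}\log(2K)$. This bound decreases for $K\ge6$, and at $K=6$ it is less than $0.99$. Lemma \ref{lem-gap} now gives $p=1/2$.
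\end{proof}

\section{The Large $k$ Asymptotic Regime}\label{sec-large}

In this section we take $D\ge1$ and use the parameter
\[
a=KDe^{-D},
\]
which is a decreasing function of $D$. When $a$ is bounded away from $0$ and $\infty$, we have $D=\log k+\log\log k+O(1)$.

The pure literal threshold lies in this window. Indeed, \eqref{zeta} gives $\zeta\sim\log k$ and
\[
\Dp=\zeta\Big(1+\frac1{K\zeta}\Big)^K=\zeta+1+O(1/\zeta),
\]
so that
\begin{equation}\label{apure}
K\Dp\,e^{-\Dp}=e^{-1}+O(1/\log k).
\end{equation}

\begin{theorem}\label{thm-large}
As $k\to\infty$,
\begin{equation}\label{auniq}
K\Du\,e^{-\Du}=e^{\kappa-1}+O(1/\log k).
\end{equation}
Consequently $\dpu(k)-\du(k)=2\kappa+O(1/\log k)$ and
\[
\du(k)=2\log k+2\log\log k+2(1-\kappa)+O\Big(\frac{\log\log k}{\log k}\Big).
\]
Moreover, $\delta(d)\ge1-O(1/(k\log k))$ uniformly in $d\ge\du(k)$.
\end{theorem}

We first describe the scaling limit of the recursion, and then bound the threshold from each side.

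\subsection{The Limiting Recursion}

For a finite measure $\mu$ on $[0,1]$, define another such measure $\cE\mu$ by
\[
\cE\mu(f)=f(1)+\sum_{j\ge1}\frac1{j!}\int f(x_1\cdots x_j)\,d\mu^{\otimes j}.
\]
Inside $\mu(\cdot)$ we write $x$ and $x^2$ for the identity function and its square. Then
\[
\cE\mu(x)=e^{\mu(x)},\qquad \cE\mu(x^2)=e^{\mu(x^2)}.
\]
Replacing one factor at a time shows that $\cE$ preserves $\preceq$. If $\omega$ is $D$ times the law of one factor of $A$ in \eqref{AB}, then
\begin{equation}\label{EA}
\E f(A)=e^{-D}\,\cE\omega(f).
\end{equation}

The limiting recursion is
\begin{equation}\label{limit}
\lambda_0=0,\qquad \lambda_{n+1}(f)=a\,\cE\lambda_n(f\circ\varphi).
\end{equation}
It can be solved explicitly. Put $w(T)=a^{|T|}/|\Aut T|$. A rooted tree is a root together with a multiset of rooted trees, and $\varphi(1/(N-1))=1/N$. So \eqref{N} and induction give
\begin{equation}\label{trees}
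\begin{aligned}
\lambda_n(f)&=\sum_{T\text{ with at most }n\text{ levels}}w(T)\,f\Big(\frac1{N(T)}\Big),\\
a\,\cE\lambda_n(f)&=\sum_{T\text{ with at most }n+1\text{ levels}}w(T)\,f\Big(\frac1{N(T)-1}\Big).
\end{aligned}
\end{equation}
Define
\[
F(a)=\sum_T\frac{w(T)}{N(T)},\qquad g(a)=\sum_T\frac{w(T)}{N(T)(N(T)-1)},
\]
and $h(a)=1+\log a-g(a)$. Equation \eqref{kappa} says that $h(e^{\kappa-1})=0$.

\begin{lemma}\label{lem-kappa}
The following hold.
\begin{enumerate}
\item For $a\le0.515$ we have $\sum_Tw(T)(N(T)-1)^{-2}\le0.63$.
\item The function $h$ has exactly one zero $a_*$ in $(0,0.515]$, and $0.505<a_*<0.515$. It is negative on $(0,a_*)$, and there is $c>0$ such that $h(a)\ge c(a-a_*)$ on $[a_*,0.515]$. In particular, $\kappa=1+\log a_*\in(0.316,0.337)$.
\item $F(a_*)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $17$ rooted trees with at most five vertices. Their pairs $(N(T),|\Aut T|)$ are as follows.
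\begin{center}
\begin{tabular}{|c|l|}\hline
$|T|$ & $(N(T),|\Aut T|)$\\ \hline
$1$ & $(2,1)$\\
$2$ & $(3,1)$\\
$3$ & $(4,1),(5,2)$\\
$4$ & $(5,1),(6,2),(7,1),(9,6)$\\
$5$ & $(6,1),(7,2),(8,1),(9,1),(10,2),(10,6),(11,2),(13,2),(17,24)$\\ \hline
\end{tabular}
\end{center}
Take $a=0.515$. Summing over these trees only, and omitting $T$ from the notation, we find
\[
\sum\frac w{N^2}<0.1778,\qquad \sum\frac w{(N-1)^2}>0.6125,\qquad \sum\frac w{N(N-1)}<0.3264 .
\]
For $n\ge5$, let $s_n$ be the sum of $w(T)(N(T)-1)^{-2}$ over the trees with $5<|T|\le n$. Decomposing at the root gives
\[
0.6125+s_{n+1}\le\sum_{|T|\le n+1}\frac{w(T)}{(N(T)-1)^2}\le a\,e^{0.1778+s_n}.
\]
Since $s_5=0$ and $0.515\,e^{0.1858}<0.6205$, induction shows that $s_n\le0.008$ for all $n$. This proves (1). It also gives $g(0.515)<0.3344$, whereas $1+\log0.515>0.336$. So $h(0.515)>0$.

At $a=0.505$, the same $17$ trees give $g(a)>0.318$, whereas $1+\log a<0.317$. So $h(0.505)<0$. As $h$ is concave on $(0,0.515]$, (2) follows.

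For (3), put $y(a)=F(a)+g(a)=\sum_Tw(T)/(N(T)-1)$. This power series has non-negative coefficients. It converges for $a<1/e$, because $\sum_{|T|=n}1/|\Aut T|=n^{n-1}/n!$. By \eqref{trees} we have $y=ae^F$, that is,
\[
y(a)e^{-y(a)}=ae^{-g(a)}.
\]
Let $\Lambda:[0,1/e)\to[0,1)$ be the inverse of $y\mapsto ye^{-y}$. Then $y(a)=\Lambda(ae^{-g(a)})$ for small $a$. By (2), $ae^{-g(a)}<1/e$ on $[0,a_*)$, so the right side is analytic at every point of this interval.

Pringsheim's theorem \cite[Theorem IV.6]{FS} states that a power series with non-negative coefficients and finite radius of convergence $R$ is singular at the point $R$. Hence the series $y$ converges on $[0,a_*)$, and $y<1$ there. By monotone convergence, $F(a_*)\le y(a_*)\le1$.
\end{proof}

\subsection{Non-uniqueness}

\begin{proposition}\label{prop-non}
If $K\ge3$, $D\ge1$ and $a\le a_*e^{-1/D}$, then $p\le1/(KD)$.
\end{proposition}

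\begin{proof}
Let $\nu_n$ be $KD$ times the law of $\varphi(U_n)$. Let $\omega_n$ be $D$ times the law of one factor of $A$ when the input is $U_n$. That factor is at most $\sum_j\varphi(U_{1j})$, and functions in $\cC$ are subadditive. So $\omega_n\preceq\nu_n$.

Let $\lambda_n$ be given by \eqref{limit} with parameter $a_*$. We show by induction that $\nu_n\preceq\lambda_n$. This is clear for $n=0$. If it holds for $n$, then
\begin{equation}\label{pn}
p_n=\frac{\nu_n(x)}{KD}\le\frac{F(a_*)}{KD}\le\frac1{KD}<p_* .
\end{equation}
Lemma \ref{lem-mono} then gives $D\theta_n\le D(KD)^{1-K}\le1/D$.

Let $f\in\cC$, so that $\tilde f=f\circ\varphi\in\cC$. Apply Jensen's inequality in $1/B$, and use the fact that $\tilde f(\beta u)\le\beta\tilde f(u)$ for $\beta\ge1$. With \eqref{means} and \eqref{EA}, this gives
\[
\nu_{n+1}(f)=KD\,\E\tilde f(A/B)\le KD\,e^{D\theta_n}\,\E\tilde f(A)
\le a_*\,\cE\omega_n(\tilde f)\le\lambda_{n+1}(f).
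\]
This completes the induction, and \eqref{pn} proves the proposition.
\end{proof}

\subsection{Uniqueness}

We first show that, in the window, a failure of uniqueness forces $p$ to be of order at most $1/(KD)$.

\begin{lemma}\label{lem-jump}
Let $k$ be large and $0.5\le a\le0.515$. If $p<1/2$, then $KDp\le7$.
\end{lemma}

\begin{proof}
By \eqref{apure} we have $D<\Dp$, and by \eqref{lower} we have $p\ge\frac12e^{-D(1-p)^K}$.

Suppose that $Kp>1$. Then $p\ge\frac12e^{-D/e}\ge K^{-1/2}$ for large $k$. It follows that $Dq(p)\le KD(1-p)^{K-1}<1$, which contradicts Lemma \ref{lem-gap}.

So $Kp\le1$, and therefore $(1-p)^K\le e^{-Kp}\le1-Kp/2$. The number $t=KDp$ then satisfies $t\ge\frac a2e^{t/2}\ge\frac14e^{t/2}$, which forces $t\le7$.
\end{proof}

Next we introduce a distance in which the limiting recursion contracts. Let
\[
\cD=\{f\in C^2[0,1]:\ f(0)=f'(0)=0,\ |f''|\le2\},
\]
and put $\Delta(\mu,\mu')=\sup_{f\in\cD}|\mu(f)-\mu'(f)|$.

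\begin{lemma}\label{lem-dist}
Let $f\in\cD$.
\begin{enumerate}
\item $f\circ\varphi\in\cD$.
\item For finite measures $\mu,\mu'$ on $[0,1]$,
\[
|\cE\mu(f)-\cE\mu'(f)|\le\Delta(\mu,\mu')\exp\big(\mu'(x^2)+\Delta(\mu,\mu')\big).
\]
\item If $X_1,\dots,X_K$ are i.i.d.\ in $[0,1]$ and $W=1-\prod_j(1-X_j)$, then
\[
|\E f(W)-K\,\E f(X_1)|\le2(K\,\E X_1)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|f'(z)|\le2z$, we have $|(f\circ\varphi)''(x)|\le2(1+2x)/(1+x)^4\le2$. This gives (1).

For $0<c\le1$, the function $x\mapsto c^{-2}f(cx)$ belongs to $\cD$. Also $x^2\in\cD$, so both $\mu(x^2)$ and $\mu'(x^2)$ are at most $M=\mu'(x^2)+\Delta(\mu,\mu')$. In the $j$th term of $\cE\mu(f)$, replace $\mu$ by $\mu'$ one factor at a time. The term changes by at most $j\Delta(\mu,\mu')M^{j-1}/j!$. Summing over $j$ gives (2).

For (3), consider $H(u,v)=f(u+v-uv)-f(u)-f(v)$ on $[0,1]^2$. It vanishes when $uv=0$, and $|\partial_u\partial_vH|\le4$. So $|H(u,v)|\le4uv$. Put $W_j=1-\prod_{i\le j}(1-X_i)$, with $W_0=0$. Then
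\[
f(W)-\sum_{j=1}^Kf(X_j)=\sum_{j=1}^KH(W_{j-1},X_j).
\]
Here $W_{j-1}$ is independent of $X_j$ and has mean at most $(j-1)\E X_1$, and (3) follows.
\end{proof}

\begin{proposition}\label{prop-uniq}
Let $k$ be large and $0.5\le a\le0.515$. If $p<1/2$, then $h(a)\le325/D$.
\end{proposition}

\begin{proof}
Define $V_0=0$, and let $V_{n+1}$ have the law of $A$ in \eqref{AB} when the input is $V_n$. Since $A$ increases with its inputs and $B\le1$, the sequence $V_n$ is stochastically increasing and $V_n$ is stochastically dominated by $U_n$.

Let $\nu_n$ be $KD$ times the law of $\varphi(V_n)$, and let $\omega_n$ be $D$ times the law of one factor of $A$ when the input is $V_n$. By Lemma \ref{lem-jump}, the numbers $t_n=\nu_n(x)$ increase to a limit $t\le7$. By \eqref{EA} and Lemma \ref{lem-dist}(3),
\begin{equation}\label{onesided}
\nu_{n+1}(f)=a\,\cE\omega_n(f\circ\varphi),\qquad \Delta(\omega_n,\nu_n)\le\frac{2t_n^2}D\le\frac{98}D .
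\end{equation}

Let $\lambda_n$ be given by \eqref{limit} with the same parameter $a$, and put $e_n=\Delta(\omega_n,\lambda_n)$. Then $e_0=0$. By \eqref{trees} and Lemma \ref{lem-kappa}(1),
\[
ae^{\lambda_n(x^2)}=a\,\cE\lambda_n(x^2)\le0.63 .
\]
So Lemma \ref{lem-dist}(2) gives
\begin{equation}\label{contract}
|a\,\cE\omega_n(f)-a\,\cE\lambda_n(f)|\le0.63\,e_n\exp(e_n)\qquad\text{for all }f\in\cD .
\end{equation}
Combining this with Lemma \ref{lem-dist}(1) and \eqref{onesided}, we obtain
\[
e_{n+1}\le0.63\,e_n\exp(e_n)+98/D .
\]
For large $k$ we have $0.63\exp(400/D)\le3/4$. By induction, $e_n\le400/D$ for all $n$, and the right side of \eqref{contract} is at most $300/D$.

We can now read off the one-dimensional map. Write $\varphi(x)=x-\chi(x)$, where $\chi(x)=x^2/(1+x)$. Then $\chi\in\cD$, and $a\,\cE\lambda_n(\chi)\le g(a)$ by \eqref{trees}. Also
\[
\omega_n(x)=D\Big(1-\Big(1-\frac{t_n}{KD}\Big)^K\Big)\ge t_n-\frac{t_n^2}{2D}\ge t_n-\frac{25}D .
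\]
Therefore \eqref{onesided} and \eqref{contract} yield
\[
t_{n+1}=ae^{\omega_n(x)}-a\,\cE\omega_n(\chi)\ge ae^{t_n-25/D}-g(a)-\frac{300}D .
\]
Let $n\to\infty$ and put $y=t+g(a)+300/D$. Then
\[
e^{y-1}\ge y\ge a\,e^{y-g(a)-325/D},
\]
and taking logarithms gives $h(a)\le325/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Let $C$ be a sufficiently large absolute constant, and let $k$ be large. By Proposition \ref{prop-non}, uniqueness fails at the value of $D$ for which $a=a_*-C/\log k$. By Proposition \ref{prop-uniq} and Lemma \ref{lem-kappa}(2), uniqueness holds at the value for which $a=a_*+C/\log k$. By Theorem \ref{thm-first}, $\Du$ lies between these two values. Since $a_*=e^{\kappa-1}$, this is \eqref{auniq}.

Taking logarithms in \eqref{auniq} gives
\[
\Du=\log K+\log\Du+1-\kappa+O(1/\log k),
\]
and the expansion of $\du(k)$ follows. Dividing \eqref{auniq} by \eqref{apure}, and using $\Dp/\Du=1+O(1/\log k)$, gives $\Dp-\Du=\kappa+O(1/\log k)$.

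Finally, uniqueness fails at $\Du$ itself, by Theorem \ref{thm-first}. So Lemma \ref{lem-jump} gives $p(\Du)\le7/(K\Du)$. As $\delta$ is non-decreasing from that point on, $\delta(d)\ge1-14/(K\Du)$ for all $d\ge\du(k)$.
\end{proof}

\end{document}
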